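\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}

\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\Z}{\mathbb{Z}}

\title[Eigenvalues of symmetric matrices]{A short proof of Kummer's theorem on eigenvalues of symmetric matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kummer showed that a strict real zero polynomial of degree $n$ over a commutative ring with Pythagoras number $p$ is a factor of the characteristic polynomial of a symmetric matrix of size at most $(2p+1)n$. We give a short proof, in the same generality and with the same bound. The module-theoretic core of the original argument is replaced by one elementary estimate for the eigenvalues of a positive definite matrix.
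\end{abstract}
\maketitle

\section{Introduction}
Let $A$ be a commutative ring with $1$, and call a homomorphism from $A$ to a real closed field $R$ a \textit{real point} of $A$. At each real point, the characteristic polynomial of a symmetric matrix over $A$ splits into linear factors over $R$. One would like to know how far this restriction describes the possible eigenvalues. For $A=\Z$ it does so completely: by a theorem of Estes \cite{Est92}, all totally real algebraic integers occur. Bass, Estes and Guralnick \cite{BEG94} extended this to Dedekind domains. They also asked whether, over $\Z$, the size of the matrix can be bounded linearly in the degree of the eigenvalue.

Kummer answered this by a theorem about arbitrary rings. A monic $f\in A[X]$ of degree $n$ is a \textit{strict real zero polynomial} if it has $n$ distinct roots in $R$ at every real point $A\to R$. The \textit{Pythagoras number} $p(A)$ is the least number of summands that suffices to write all sums of squares in $A$; it may be infinite.

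\begin{Thm*}[Kummer \cite{Kum16}]
For every strict real zero polynomial $f\in A[X]$ of degree $n$ there is a symmetric matrix over $A$, of size at most $(2p(A)+1)n$, whose characteristic polynomial is a multiple of $f$.
\end{Thm*}

For $A=\Z$ the bound is $9n$. The purpose of this note is to give a simpler proof of the theorem.

The difficulty lies in writing a scalar multiple of a positive definite matrix $B$ as $\Id_n+Q^\top Q$, where $Q$ has few rows. Without the summand $\Id_n$ this is a matter of completing squares. To obtain that summand, Kummer introduces the set of vectors whose square can be split off from a multiple of $B$. He shows that it is a submodule of $A^n$, uses the Cauchy--Binet formula to see that the annihilator of the quotient lies in no real prime ideal, and deduces by a saturation argument that the quotient vanishes \cite[3.6--3.13]{Kum16}. We need none of this, because we subtract the identity matrix \emph{before} completing squares. The determinant and the trace of $B$ provide a scalar $u$ for which $uB-\Id_n$ is still positive definite, and it is enough to decompose this one matrix.

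The remaining ingredients are not new, but we include their proofs. The overall plan, the statement of Lemma~\ref{lem:squares}, the final count of squares in Theorem~\ref{thm:pos} and the block matrix in Theorem~\ref{thm:main} come from \cite{Kum16}. Without a bound on the number of rows, the identity $sB=\Id_n+Q^\top Q$ was obtained earlier by Cimpri\v{c} for real polynomial rings \cite{Cim11}; see \cite{Cim12} for general rings. He argues by induction with Schur complements, as we do in Lemma~\ref{lem:squares}, but has to recover the identity matrix at every step. In using the Hermite matrix rather than the B\'ezout matrix we follow Netzer, Plaumann and Thom \cite{NPT13}. Apart from linear algebra, our proof quotes only the classical Positivstellensatz for ring elements, on which Kummer's proof also rests.

\section{Preliminaries}
We write $p=p(A)$. If $p=\infty$, a bound on a number of summands that involves $p$ only asserts that this number is finite. We use $\Mat_{m,n}(A)$ for the $m\times n$ matrices over $A$, and $\Sym_n(A)$ for the symmetric $n\times n$ matrices, where $n\geq1$. Vectors are columns. Let $\Sigma A^2$ consist of all sums of squares in $A$, and put
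\[
S=1+\Sigma A^2 .
\]
Then $S$ is a multiplicatively closed subset of $\Sigma A^2$, and its elements are $\geq 1$ at every real point.

\begin{Def}
An element of $A$ is \textit{positive} if its image at every real point is positive. Likewise, a matrix in $\Sym_n(A)$ is \textit{positive definite} if its image at every real point is positive definite.
\end{Def}

The spectral theorem holds over real closed fields, so the second condition means that at every real point all eigenvalues are positive. The next result can be found in \cite[III \S 9, Thm.~4]{KS89}. Neither here nor later do we assume that $A$ has a real point.

\begin{Thm}[Krivine's Positivstellensatz]\label{thm:krivine}
If $a\in A$ is positive, then $ca\in S$ for some $c\in S$.
\end{Thm}

The hypothesis on $f$ enters through a classical observation of Hermite.

\begin{Lem}\label{lem:hermite}
Every strict real zero polynomial $f$ of degree $n$ is the characteristic polynomial of a matrix $C\in\Mat_{n,n}(A)$ such that $HC$ is symmetric for some positive definite $H\in\Sym_n(A)$.
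\end{Lem}

\begin{proof}
Use the basis $1,X,\ldots,X^{n-1}$ of the $A$-algebra $A[X]/(f)$, and let $\Tr$ be the trace of this algebra. Take for $C$ the matrix of multiplication by $X$, which is the companion matrix of $f$. Take for $H=(\tr C^{i+j})_{0\leq i,j<n}$ the Gram matrix of $(g,h)\mapsto\Tr(gh)$. Then $HC$ is the Gram matrix of $(g,h)\mapsto\Tr(gXh)$ and hence symmetric. At a real point, $C$ has distinct eigenvalues $\theta_1,\ldots,\theta_n\in R$, and $H$ becomes $V^\top V$ with the invertible Vandermonde matrix $V=(\theta_k^{\,j})_{k,j}$. So $H$ is positive definite.
\end{proof}

\section{A Positivstellensatz for matrices}
We first complete squares in an arbitrary positive definite matrix, and then apply the result to a matrix of the form $uB-\Id_n$.

\begin{Def}
We call $N\in\Sym_n(A)$ a \textit{sum of $m$ squares} if $N=\sum_{i=1}^m v_iv_i^\top$ with $v_i\in A^n$, possibly zero. Equivalently, $N=Q^\top Q$ with $Q\in\Mat_{m,n}(A)$.
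\end{Def}

\begin{Rem}\label{rem:count}
Let $\sigma\in\Sigma A^2$ and $v\in A^n$. Writing $\sigma=\sum_i a_i^2$ with $p$ summands, we see that $\sigma vv^\top=\sum_i(a_iv)(a_iv)^\top$ is a sum of $p$ squares. Hence $\sigma\Id_n$ is a sum of $np$ squares.
\end{Rem}

\begin{Lem}\label{lem:squares}
If $P\in\Sym_n(A)$ is positive definite, then $tP$ is a sum of $np$ squares for some $t\in S$.
\end{Lem}

\begin{proof}
The upper left entry $a$ of $P$ is positive, so Theorem~\ref{thm:krivine} gives $c\in S$ with $ca\in S$. For $n=1$ take $t=c$. For $n>1$ let $v$ be the first column of $P$. Then
\[
aP=vv^\top+\begin{pmatrix}0&0\\0&P'\end{pmatrix}
\]
with $P'\in\Sym_{n-1}(A)$. The matrix $P'$ is positive definite: at a real point, any nonzero $y\in R^{n-1}$ extends to a vector $x=(x_1,y)$ with $v^\top x=0$, and then $y^\top P'y=a\,x^\top Px>0$. By induction, applied to $cP'$, there is $t'\in S$ such that $t'cP'$ is a sum of $(n-1)p$ squares. Now multiply the displayed identity by $t'c$. Since $t'c\,vv^\top$ is a sum of $p$ squares, $t=t'ca\in S$ has the required property.
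\end{proof}

\begin{Thm}\label{thm:pos}
If $B\in\Sym_n(A)$ is positive definite, then $sB-\Id_n$ is a sum of $2np$ squares for some $s\in A$.
\end{Thm}

\begin{proof}
By Theorem~\ref{thm:krivine} there is $c\in S$ with $c\det B\in S$. Put
\[
u=2c\,(\tr B)^{n-1}.
\]
At a real point, the eigenvalues of $B$ are positive and at most $\tr B$, and their product is $\det B$. Each eigenvalue $\lambda$ therefore satisfies
\[
u\lambda\geq 2c\det B\geq 2 .
\]
Thus $uB-\Id_n$ is positive definite. By Lemma~\ref{lem:squares} there is $t\in S$ such that $t(uB-\Id_n)$ is a sum of $np$ squares. So is $(t-1)\Id_n$, by Remark~\ref{rem:count}. We can take $s=tu$, because
\begin{equation}\label{eq:split}
tuB-\Id_n=t(uB-\Id_n)+(t-1)\Id_n .
\end{equation}
This proves the theorem.
\end{proof}

\section{Strict real zero polynomials}
We can now prove Kummer's theorem.

\begin{Thm}\label{thm:main}
For every strict real zero polynomial $f\in A[X]$ of degree $n$ there are $r\leq(2p(A)+1)n$ and $M\in\Sym_r(A)$ such that $\det(X\Id_r-M)$ is a multiple of $f$ in $A[X]$.
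\end{Thm}

\begin{proof}
Take $C$ and $H$ from Lemma~\ref{lem:hermite}. Theorem~\ref{thm:pos} gives $sH-\Id_n=Q^\top Q$ with $s\in A$, $Q\in\Mat_{m,n}(A)$ and $m\leq 2np$. Define two matrices of size $r=n+m$ by
\[
M=\begin{pmatrix}C-C^\top Q^\top Q& C^\top Q^\top\\ QC&0\end{pmatrix},
\qquad
U=\begin{pmatrix}\Id_n&0\\ Q&\Id_m\end{pmatrix}.
\]
The upper left block of $M$ equals $C+C^\top-s(HC)^\top$, so $M$ is symmetric. Moreover,
\[
U^{-1}MU=\begin{pmatrix}C& C^\top Q^\top\\ 0&-QC^\top Q^\top\end{pmatrix}
\]
is block triangular. Hence $f=\det(X\Id_n-C)$ divides $\det(X\Id_r-M)$.
\end{proof}

Finally, let $A$ be the ring of integers of a number field $K$. An algebraic integer $\theta$ is \textit{totally real over} $A$ if its minimal polynomial over $K$, which lies in $A[X]$, splits into linear factors at every real point of $A$.

\begin{Cor}[{\cite[Cor.~4.6]{Kum16}}]\label{cor:number}
If $\theta$ is totally real over $A$ and has degree $n$ over $K$, then some symmetric matrix over $A$ of size at most $(2p(A)+1)n$ has $\theta$ as an eigenvalue.
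\end{Cor}

\begin{proof}
Nonzero ideals of $A$ have finite index, so every real point of $A$ is injective. The discriminant of the minimal polynomial of $\theta$ therefore vanishes at no real point, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{Rem}
With more arithmetic input, the same construction gives the bound $3n+6$ in Corollary~\ref{cor:number}, for every number field $K$. We use the following consequence of the Hasse--Minkowski theorem \cite[\S\S 63, 66]{OM63}: a nondegenerate quadratic form over $K$ of dimension at least $4$ that is positive definite at all real places represents every nonzero totally positive element of $K$.

Choose $u$ for $B=H$ as in the proof of Theorem~\ref{thm:pos}, and diagonalize the form $uH-\Id_n$ over $K$. Its nonzero diagonal entries can be represented, one after the other, by mutually orthogonal vectors for the standard form on $K^{n+3}$, since the orthogonal complement of the vectors already chosen is nondegenerate of dimension at least $4$. Hence $uH-\Id_n$ is a sum of $n+3$ squares over $K$, and $d^2(uH-\Id_n)$ is a sum of $n+3$ squares over $A$ for some positive $d\in\Z$.

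By the four-square theorem, $d^2-1$ is the norm of a quaternion with coordinates in $\Z$. The matrix $L$ of multiplication by this quaternion satisfies $L^\top L=(d^2-1)\Id_4$. Taking the first $n$ columns of a block diagonal matrix with $\lceil n/4\rceil$ blocks $L$, we see that $(d^2-1)\Id_n$ is also a sum of $n+3$ squares. By \eqref{eq:split} with $t=d^2$, the proof of Theorem~\ref{thm:main} can be carried out with $m=2n+6$.
\end{Rem}

\end{document}
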